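\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{notation}[subsubsection]{Notation}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{Theorem \ref{#1}.}}{\par\medskip}

\newcommand{\G}{\mathbf{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tind}{t_{\mathrm{ind}}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\one}{\mathbf{1}}

\title{Reflection positivity and the reconstruction of graph limits of arbitrary density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

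\begin{abstract}
We determine which functions on finite connected graphs are the homomorphism densities of a graphoning, Frenkel's common generalisation of graphons and graphings. They are exactly the normalised reflection positive ones. This extends the characterisation of Lov\'asz and Szegedy from dense graphs to all densities. The graphoning is constructed explicitly, on a standard Borel space, and we deduce a Positivstellensatz for graphonings. As an example, we give an atomless graphoning which is not a limit of finite graphs, however their degree bounds are chosen.
\end{abstract}

\section{Introduction}

When an object is studied through a family of numerical invariants, one would like to know which families of numbers occur. For a graph $G$, natural invariants are the numbers $\hom(F,G)$ of homomorphisms from finite graphs $F$. Freedman, Lov\'asz and Schrijver \cite{FLS} found that these are governed by a positivity condition: if one glues graphs in pairs along labelled vertices and evaluates the results, one obtains a positive semidefinite matrix. From this \emph{reflection positivity} and a bound on ranks, they reconstruct a finite weighted graph.

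The condition takes its most useful form in the limit theory of dense graphs. Lov\'asz and Szegedy \cite{LS06} proved that three classes of graph parameters coincide: the limits of densities in finite graphs, the densities of graphons, and the normalised multiplicative reflection positive parameters. Consequently, every valid linear inequality between densities has, up to an arbitrarily small error, a proof by sums of squares \cite{LS12}. Such proofs are the main tool of Razborov's flag algebra method \cite{Raz}.

Graphs of bounded degree have their own limit theory, in which the limit objects are unimodular random graphs, or equivalently graphings \cite{BS,AL,Ele}. Frenkel \cite{Fre} joined the two theories. For a finite graph $G$ with degrees at most $d$ and a connected graph $F$, he considers
\begin{equation}\label{eq:density}
t(F,G,d)=\frac{\hom(F,G)}{|G|\,d^{\,|F|-1}},
\end{equation}
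where $d$ may vary with $G$ in any way. As tentative limit objects he introduced \emph{graphonings}. These carry a probability measure $\lambda$, which chooses the first vertex, and a second measure $\mu$, which chooses its neighbours. The second measure need not be $\sigma$-finite. For instance, the Cartesian squares of complete graphs converge to the unit square, with $\mu$ a multiple of length on all horizontal and vertical segments. Other objects for intermediate densities, based on operators or on measures of edges, are studied in \cite{BSz,KLS}.

Two questions about graphonings concern us here. The first asks for a counterpart of the theorem of Lov\'asz and Szegedy: which parameters are densities of graphonings? To our knowledge, no such characterisation has been available. The dense proof samples finitely many independent vertices. It does not carry over, because independent vertices of a sparse graph are far apart and disconnected graphs have no density. Moreover, there is no $\sigma$-finite measure with respect to which the kernel of a graphoning could be defined as a derivative.

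The second question is whether every graphoning is a limit of finite graphs. Bowen, Chapman, Lubotzky and Vidick \cite{BCLV,BCV} disproved the Aldous--Lyons conjecture, which is the corresponding statement for one fixed degree bound. This alone does not answer the question, since the approximating graphs may now have degrees tending to infinity.

We answer both questions. Section \ref{sc:prelim} recalls graphonings and derives the consequences of reflection positivity that we need. Section \ref{sc:reconstruction} answers the first question. A parameter $t$ on connected graphs is called normalised if it equals $1$ on the one-vertex graph and is at most $1$ on trees. Reflection positivity is only required for gluings along connected subgraphs, see definition \ref{def:RP}.

\begin{restated}{thm:main}
A parameter on finite connected graphs is the density function of a graphoning if and only if it is normalised and reflection positive. The graphoning can then be chosen on a standard Borel space, with $\mu$ vanishing on points.
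\end{restated}

The proof first turns the parameter into a random infinite graph whose vertices are real numbers, to be thought of as sampling times. The points of the graphoning are built from such graphs. Two points can then tell from their common vertices whether they lie in a common dense region, and this is what allows us to define $\mu$ consistently.

Several tools in this construction come from elsewhere. The passage from correlation functions to a point process is in the spirit of Lenard \cite{Len}, and our basic identity is a form of Mecke's equation \cite{Mec}. Poisson sampling of sparse graphs is central to the theory of graphexes \cite{VR,BCCH}. Describing a vertex by its adjacencies to a random sample is a familiar device in the dense theory, see \cite{Tao}. Connected labelled graphs are also used to handle homomorphism counts in infinite graphs in \cite{RV}.

Section \ref{sc:inequalities} turns to inequalities. Theorem \ref{thm:psatz} shows that the linear inequalities valid in all graphonings are exactly those with approximate proofs by sums of squares and the degree bound. The second question is then answered in the negative, using \cite{BCLV,BCV} and a sampling argument which removes the freedom in the degrees.

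\begin{restated}{thm:example}
There are a graphoning $\G$ on a standard Borel space, with $\mu$ vanishing on points, and a linear combination $f$ of connected graphs, such that $t(f,\G)<0$ while $t(f,G,d)\ge0$ for every finite graph $G$ and every degree bound $d$ for $G$. In particular, $\G$ is not a limit of finite graphs.
\end{restated}

Thus, of the three classes that coincide for dense graphs, two coincide in general and the class of limits of finite graphs is strictly smaller.

\section{Preliminaries}\label{sc:prelim}

All graphs are simple, and $|F|$ denotes the number of vertices of $F$. Degree bounds are positive integers. A \emph{parameter} is a real valued isomorphism invariant function on finite connected graphs, and we extend it linearly to formal linear combinations. We freely use disintegration and Kolmogorov's extension theorem for standard Borel spaces.

\subsection{Graphonings and their densities}

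\begin{definition}[\cite{Fre}]\label{def:graphoning}
A graphoning $\G=(Y,\lambda,\mu,W)$ consists of a measurable space $Y$, a probability measure $\lambda$, a measure $\mu$, and a symmetric measurable function $W:Y^2\to[0,1]$, such that $\sigma_x(A)=\int_AW(x,y)\,d\mu(y)$ satisfies the following.
\begin{enumerate}
\item $\sigma_x(Y)\le1$ for every $x\in Y$.
\item The map $x\mapsto\sigma_x(A)$ is measurable for every measurable $A$.
\item The measure $\lambda(dx)\sigma_x(dy)$ on $Y^2$ is symmetric.
\end{enumerate}
\end{definition}

For a finite tree $S$, the \emph{tree measure} $m_S$ on $Y^{V(S)}$ is obtained by choosing one coordinate with $\lambda$ and moving outwards along $S$ with $\sigma$. By condition 3 it does not depend on the starting vertex. Its marginals are at most $\lambda$, so it does not change if $\sigma$ is modified on a $\lambda$-null set. For a connected graph $F$ with spanning tree $S$, put
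\begin{equation}\label{eq:tG}
t(F,\G)=\int\prod_{ij\in E(F)\setminus E(S)}W(x_i,x_j)\,dm_S .
\end{equation}

This does not depend on $S$, for the following reason. Order the vertices so that each one except the first has an earlier neighbour. For every $S$ in which parents precede children, \eqref{eq:tG} is the iterated integral of $\prod_{ij\in E(F)}W(x_i,x_j)$ against $\lambda,\mu,\dots,\mu$ in this order. Any two such orderings are linked, through such orderings, by swaps of consecutive vertices, and two orderings related by a swap admit a common $S$.

\begin{example}
A finite graph $G$ with degree bound $d$ is a graphoning, with $\lambda$ uniform and $\mu$ equal to $1/d$ times counting measure. Then \eqref{eq:tG} is \eqref{eq:density}. Graphons are the graphonings with $\mu=\lambda$.
\end{example}

\subsection{Flags and reflection positivity}

\begin{definition}\label{def:RP}
Let $K$ be a finite connected graph. A \emph{$K$-flag} is a finite connected graph containing $K$ as a subgraph, not necessarily induced, taken up to isomorphisms fixing $V(K)$ pointwise. The product of two $K$-flags is obtained by gluing them along $V(K)$ and merging double edges. The linear span of the $K$-flags is a commutative algebra with unit $K$.

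A parameter $t$ is \emph{reflection positive} if $t(q^2)\ge0$ for every $K$ and every $q$ in this algebra. It is \emph{normalised} if $t(K_1)=1$ and $t(S)\le1$ for every tree $S$, where $K_1$ is the one-vertex graph.
\end{definition}

\begin{proposition}\label{prop:necessary}
For every graphoning $\G$, the parameter $t(\cdot,\G)$ is normalised and reflection positive.
\end{proposition}
\begin{proof}
Normalisation is clear. Fix $K$ with a spanning tree $S$, and extend $S$ to a spanning tree of each $K$-flag $F$. For $x\in Y^{V(K)}$, let $f_F(x)$ be the result of integrating out the vertices of $F$ outside $K$ in \eqref{eq:tG}, leaving out the factors of edges inside $V(K)$. Given $x$, let $\xi_{ij}$ be independent Bernoulli variables with means $W(x_i,x_j)$. Let $\xi_F$ be the product of the $\xi_{ij}$ over the edges of $F$ inside $V(K)$ which are not in $S$. Then
\[
t(FF',\G)=\int\mathbb E\,[\,\xi_Ff_F\cdot\xi_{F'}f_{F'}]\,dm_S ,
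\]
which is a Gram matrix.
\end{proof}

For a connected graph $K$, let $K+e$ denote $K$ with a missing edge $e$ added. The element $p_K=\prod_e(K-(K+e))$, with the product over all missing edges, is idempotent. We put $\tind(K)=t(p_K)$. By inclusion--exclusion,
\begin{equation}\label{eq:ind}
t(F)=\sum_{H\supseteq F,\ V(H)=V(F)}\tind(H).
\end{equation}

\begin{lemma}\label{lem:void}
Let $t$ be normalised and reflection positive.
\begin{enumerate}
\item We have $\tind\ge0$ and $0\le t\le1$.
\item Let $K$ be connected and $\emptyset\ne Z\subseteq V(K)$. Let $c_j$ be the sum of $\tind(H)$ over all graphs $H$ on $V(K)\sqcup\{1,\dots,j\}$ which induce $K$ on $V(K)$, and in which each of $1,\dots,j$ has a neighbour in $Z$. Then $\sum_j(-m)^jc_j/j!\ge0$ for every $m\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. We have $\tind(K)=t(p_K^2)\ge0$. By \eqref{eq:ind}, $0\le t(F)\le t(S)\le1$ for any spanning tree $S$ of $F$.

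2. Let $K^B$ be the $K$-flag with one extra vertex, whose neighbourhood is $B$, and put
\[
n=\sum_{\emptyset\ne B\subseteq Z}(-1)^{|B|+1}K^B .
\]
Expanding and using \eqref{eq:ind} gives $c_j=t(p_Kn^j)$. Choosing a neighbour in $Z$ for each new vertex shows that $0\le c_j\le|Z|^j$. So the series converges absolutely, and its sum is $\lim_Nt(q_N^2)$, where $q_N=p_K\sum_{j\le N}(-mn/2)^j/j!$.
\end{proof}

\section{The reconstruction theorem}\label{sc:reconstruction}

This section is devoted to the proof of the following result.

\begin{theorem}\label{thm:main}
For a parameter $t$, the following are equivalent.
\begin{enumerate}
\item There is a graphoning $\G$ with $t=t(\cdot,\G)$.
\item There is such a graphoning on a standard Borel space, with $\mu$ vanishing on points.
\item The parameter $t$ is normalised and reflection positive.
\end{enumerate}
\end{theorem}

By proposition \ref{prop:necessary}, only the implication from 3 to 2 remains. We fix a normalised reflection positive $t$ for the whole section.

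\subsection{A family of measures obtained from the parameter $t$}

The picture to keep in mind is a finite graph with a very large degree bound $d$. Each vertex receives an independent uniform time in $[0,d]$. We mark finitely many roots, and otherwise only see vertices of bounded time.

\begin{definition}
Let $I$ be a finite nonempty set of symbols, called \emph{roots}. An \emph{$I$-graph} is a graph $H$ on $I\sqcup V(H)$, where $V(H)$ is a countable subset of $(0,\infty)$, with two properties.
\begin{enumerate}
\item Every vertex has finitely many neighbours in each interval $(0,m]$.
\item Every element of $V(H)$ is joined by a path to a root.
\end{enumerate}
The elements of $V(H)$ are called \emph{times}. For an integer $m\ge1$, a path is \emph{$m$-admissible} if it starts at a root and all its times are at most $m$. We let $B_m(H)$ be the finite subgraph induced on the endpoints of $m$-admissible paths of length at most $m$.
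\end{definition}

The maps $B_m$ identify the set $\cG_I$ of $I$-graphs with a projective limit of standard Borel spaces, so it is standard Borel. The times of $H$ can be enumerated in a Borel way, and hence all operations below are Borel. The sets
\[
\Omega_m=\{H:B_m(H)\text{ is connected}\}
\]
increase to the set of connected $I$-graphs. If $B_m(H)$ is connected, then within it every vertex is at distance at most $(2m+1)|I|$ from any given root. Indeed, every vertex is within distance $m$ of some root.

\begin{notation}
We write $X=\cG_{\{o\}}$. For $I\subseteq I'$ and $H\in\cG_{I'}$, the $I$-graph $H|I$ is obtained by deleting the roots outside $I$, and then all times which are no longer joined to a root. We put $x_i=x_i(H)=H|\{i\}$, viewed as an element of $X$.

For a set $J$ of new symbols and an injective $s:J\to V(H)$, we let $H[s\to J]$ be $H$ with each time $s_j$ renamed as the root $j$. The inverse operation is written $H[J\to s]$. For given $H$, it is defined for Lebesgue almost every $s$.
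\end{notation}

A function $\varphi$ on $\cG_I$ is \emph{$m$-local} if it is a Borel function of $B_m(H)$, vanishes outside $\Omega_m$, and is bounded by $C^{|B_m(H)|}$ for some $C\ge1$. For any graph $H$ on $I\sqcup V$ with $V\subset(0,\infty)$ finite, we set $\varphi(H)=\varphi(B_m(H))$ and
\[
\widehat\varphi(H)=\sum_{A\subseteq V}(-1)^{|V\setminus A|}\varphi(H[I\cup A]),
\]
where $H[I\cup A]$ is the induced subgraph. If some time is not in $B_m(H)$, the terms cancel in pairs. So $\widehat\varphi(H)=0$ unless $H=B_m(H)$, and then also unless $H$ is connected.

Let $dH$ denote the measure on finite connected $I$-graphs which is Lebesgue measure on the times $s_1<\dots<s_k$, and counting measure on $k$ and on the edge sets. Put $d\rho_I=\tind(H)\,dH$.

\begin{lemma}\label{lem:convergence}
Let $a_h(n)$ be the number of trees on $\{1,\dots,n\}$ of height at most $h$ from the vertex $1$. The series $\sum_ka_h(k+1)z^k/k!$ is entire. Moreover,
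\[
\int C^{|H|}\,\one[H=B_m(H)]\,d\rho_I<\infty\quad\text{for all }C\ge1\text{ and }m\ge1.
\]
\end{lemma}
\begin{proof}
Calling the series $f_h$, we have $f_0=1$ and $f_{h+1}(z)=\exp(zf_h(z))$, so $f_h$ is entire. A connected $H=B_m(H)$ has all times at most $m$, and has a spanning tree of height at most $h=(2m+1)|I|$ from a fixed root. By \eqref{eq:ind}, the graphs containing a given spanning tree have total $\tind$-weight at most $1$. The integral is therefore at most
\[
C^{|I|}\sum_ka_h(k+|I|)\frac{(Cm)^k}{k!}=C^{|I|}f_h^{(|I|-1)}(Cm).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:measures}
There is a unique measure $M_I$ on the connected $I$-graphs such that
\begin{equation}\label{eq:MI}
\int\varphi\,dM_I=\int\widehat\varphi\,d\rho_I\quad\text{for all local }\varphi .
\end{equation}
It is finite on every $\Omega_m$, and the family $(M_I)$ is invariant under renaming roots. The measure $\lambda=M_{\{o\}}$ is a probability measure on $X$. For every connected graph $F$ on $I$, we have $M_I\{F\subseteq H\}=t(F)$.
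\end{proposition}
\begin{proof}
Let $\varphi$ be $m$-local. For a finite $I$-graph $K=B_m(K)$, let $K^\circ$ be the set of endpoints of its $m$-admissible paths of length at most $m-1$. If $K$ is an induced subgraph of $H$, say that a time $v$ of $H$ \emph{extends} $K$ if $v\notin K$, $v\le m$, and $v$ has a neighbour in $K^\circ$.

Then $K=B_m(H)$ if and only if no time extends $K$. By inclusion--exclusion,
\[
\varphi(H)=\sum_K\varphi(K)\sum_{Z}(-1)^{|Z|},
\]
where $Z$ runs over the sets of times which extend $K$. M\"obius inversion now gives $\widehat\varphi(H)=\sum_K(-1)^{|H|-|K|}\varphi(K)$, summed over those $K$ which are extended by every time of $H$ outside $K$. Lemma \ref{lem:convergence} allows us to integrate term by term, and we get
\[
\int\widehat\varphi\,d\rho_I=\int_{K=B_m(K)}\varphi(K)\sum_{j\ge0}\frac{(-m)^j}{j!}\,c_j\;dK ,
\]
with $c_j$ as in lemma \ref{lem:void} for the pair $(K,K^\circ)$. By that lemma the inner sum is nonnegative.

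So on $m$-local functions, the right side of \eqref{eq:MI} is integration against a finite positive measure. It does not depend on $m$, so these measures are consistent. Kolmogorov's theorem extends them to a measure on each $\Omega_m$, and these extensions agree. Uniqueness and invariance are clear.

For $\varphi=\one[F\subseteq H]$, the function $\widehat\varphi$ vanishes on graphs with at least one time. Thus \eqref{eq:ind} gives $M_I\{F\subseteq H\}=t(F)$. The case $F=K_1$ shows that $\lambda(X)=1$.
\end{proof}

\begin{proposition}\label{prop:mecke}
For disjoint $I,J$ and Borel $\Phi\ge0$, the following Mecke equation holds, where the sum is over injective maps $s:J\to V(H)$.
\begin{equation}\label{eq:mecke}
\int\sum_{s}\Phi(H[s\to J],s)\,dM_I(H)=\int_{(0,\infty)^J}\int\Phi(H,s)\,dM_{I\cup J}(H)\,ds .
\end{equation}
\end{proposition}
\begin{proof}
By induction we may take $J=\{j\}$. It suffices to treat $\Phi(H,s)=\varphi(H)\one_E(s)$, with $\varphi$ bounded and $m$-local, and $E\subseteq(0,m]$. Put
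\[
\psi(H)=\sum_{s\in V(H)\cap E}\varphi(H[s\to j]),\qquad h=(2m+1)(|I|+1).
\]
If the term of $s$ is nonzero, then $B_m(H[s\to j])$ is connected and lies in $B_h(H)$. It follows that $\psi$ is $(h+m)$-local. From the definition, $\widehat\psi(H)=\sum_{s\in V(H)\cap E}\widehat\varphi(H[s\to j])$. The measures $\rho_I$ satisfy \eqref{eq:mecke} by construction, since $\tind$ does not distinguish roots from times. Now apply \eqref{eq:MI} on both sides.
\end{proof}

\subsection{Properties of the measures $M_I$}

The next lemma is a law of large numbers. It says that integrating over additional roots amounts to averaging over times.

Let $I,J$ be disjoint. We call a Borel function $\Phi:\cG_{I\cup J}\to[0,1]$ \emph{anchored} if it vanishes unless every $j\in J$ is joined to $I$ by a path consisting of roots. For $H\in\cG_I$, put
\[
A_T\Phi(H)=T^{-|J|}\sum_{s}\Phi(H[s\to J]),
\]
with the sum over injective maps $s:J\to V(H)\cap(0,T]$.

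\begin{lemma}\label{lem:sampling}
For anchored $\Phi$, there is a Borel function $E\Phi$ on $\cG_I$ such that
\begin{equation}\label{eq:E}
\int\Psi(H|I)\,\Phi(H)\,dM_{I\cup J}=\int\Psi\cdot E\Phi\,dM_I
\end{equation}
for all Borel $\Psi\ge0$ which vanish on disconnected graphs. If $\Phi$ depends only on some $B_{m_0}$, then $A_T\Phi\to E\Phi$ in $L^2(\Omega_m,M_I)$ as $T\to\infty$, for every $m$.
\end{lemma}
\begin{proof}
Suppose first that $\Phi$ depends only on $B_{m_0}$, and take $m\ge m_0$. The integral $\int_{\Omega_m}A_T\Phi\cdot A_{T'}\Phi\,dM_I$ involves a sum over two tuples of times. Split it according to their pattern of coincidences, and apply \eqref{eq:mecke} to each part.

Since $\Phi$ is anchored, each resulting integrand is supported on the set $\Omega_m$ for the enlarged set of roots, which has finite measure. A pattern with a coincidence therefore contributes $O(1/\max(T,T'))$.

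Consider the pattern without coincidences, and let $J'$ be a copy of $J$. Outside a proportion $O(1/T+1/T')$ of the domain of integration, all the new times exceed $m$. They are then invisible to $B_m$, so the inner integral equals
\[
\int\one_{\Omega_m}(H|I)\,\Phi(H|I\cup J)\,\Phi(H|I\cup J')\,dM_{I\cup J\cup J'} .
\]
Hence $\langle A_T\Phi,A_{T'}\Phi\rangle$ has a limit as $T,T'\to\infty$, and $A_T\Phi$ is Cauchy in $L^2(\Omega_m,M_I)$.

The same computation with one tuple shows that the limit satisfies \eqref{eq:E} for bounded local $\Psi$, and hence for all $\Psi$. A general anchored $\Phi$ is dominated by an anchored function of $B_1$, so $E\Phi$ exists by the Radon--Nikodym theorem.
\end{proof}

\begin{lemma}\label{lem:null}
Let $I\subseteq I'$, and let $D$ be an $M_I$-null set of connected $I$-graphs. Then $\{H:H|I\in D\}$ is $M_{I'}$-null.
\end{lemma}
\begin{proof}
Given a connected $H$ in this set, choose a finite set $U$ of times such that $I'\cup U$ induces a connected subgraph. Let $U_1$ consist of the elements of $U$ which belong to $H|I$. Turn $U$ into roots. The restriction of the resulting graph to $I\cup U_1$ is $H|I$, up to the renaming of $U_1$.

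By \eqref{eq:mecke}, it thus suffices to show the following for fixed sets of symbols $J_1\subseteq J$ and almost every $s\in(0,\infty)^{J_1}$. The set of $H\in\cG_{I'\cup J}$ whose roots induce a connected graph, and for which $H|(I\cup J_1)$ lies in
\[
D_s=\{H'\text{ connected}:H'[J_1\to s]\in D\},
\]
is null. Now $D_s$ is $M_{I\cup J_1}$-null for almost every $s$, again by \eqref{eq:mecke}. We conclude by \eqref{eq:E}.
\end{proof}

\begin{proposition}\label{prop:kappa}
There is a Borel kernel $\kappa$ from $X$ to $\cG_{\{0,1\}}$ with the following properties.
\begin{enumerate}
\item Let $i\in I$ and $j\notin I$. Let $\Psi\ge0$ be Borel and vanish whenever its first argument is disconnected. With $i,j$ renamed as $0,1$ in the second argument,
\[
\int_{i\sim j}\Psi(H|I,\,H|\{i,j\})\,dM_{I\cup\{j\}}=\iint\Psi(H,H')\,d\kappa_{x_i(H)}(H')\,dM_I(H).
\]
\item For every $x$, the measure $\kappa_x$ has mass at most $1$. It is concentrated on graphs with $0\sim1$ and $x_0=x$.
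\item For every $x$ and every real number $s\notin V(x)$, we have $\kappa_x\{s\in V(H)\}=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
The restriction of $M_{\{0,1\}}$ to $\{0\sim1\}$ is finite, and its image under $x_0$ is absolutely continuous with respect to $\lambda$. Disintegrate it as $\int\kappa_x\,d\lambda(x)$, with $\kappa_x$ finite and concentrated on $\{0\sim1,\ x_0=x\}$.

1. Let $g:\cG_{\{0,1\}}\to[0,1]$ be a Borel function of $B_m$, and put $\Phi(H)=\one[i\sim j]\,g(H|\{i,j\})$. Then
\[
A_T\Phi(H)=\frac1T\sum_{s\sim i,\ s\le T}g(x_i[s\to j])
\]
is a function of $x_i$ which does not depend on $I$. By lemma \ref{lem:sampling} for $I=\{i\}$, it converges along a subsequence to $\int g\,d\kappa_{x_i}$ outside a $\lambda$-null set. By lemma \ref{lem:null}, this convergence holds $M_I$-almost everywhere for every $I$. So $E\Phi=\int g\,d\kappa_{x_i}$, and the claim follows by the monotone class theorem.

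2. Applying point 1 repeatedly, the $k$-th moment of the mass of $\kappa_x$ is the value of $t$ on the star with $k$ edges. These values are at most $1$, so the mass is at most $1$ almost everywhere.

3. Let $D$ be the Borel set of pairs $(x,s)$ with $\kappa_x\{s\in V(H)\}>0$. Its sections $D_x$ are countable, because $\kappa_x$ is finite and each $B_m(H)$ is finite. Turning a time outside $V(x_0)$ into a root does not change $x_0$. So \eqref{eq:mecke} gives
\[
\int\#\{s\in V(H)\setminus V(x_0):s\in D_{x_0}\}\,dM_{\{0,1\}}\le\int\Leb(D_{x_0})\,dM_{\{0,1,2\}}=0 .
\]
Hence $D_x\subseteq V(x)$ for almost every $x$.

Finally, set $\kappa_x=0$ on a Borel null set containing the exceptions to 2 and 3. By lemma \ref{lem:null}, this does not affect 1.
\end{proof}

Let $\sigma_x$ be the image of $\kappa_x$ under $x_1$. The measure $\eta(dx,dy)=\lambda(dx)\sigma_x(dy)$ is the image of $M_{\{0,1\}}$ on $\{0\sim1\}$ under $(x_0,x_1)$, so it is symmetric. Adding one leaf at a time in proposition \ref{prop:kappa}.1 gives the following.

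\begin{corollary}\label{cor:tree}
For a tree $S$ on $I$, the image of $M_I$ on $\{S\subseteq H\}$ under $(x_i)_{i\in I}$ is the tree measure of $(\lambda,\sigma)$.
\end{corollary}

\subsection{The dense part and the tree-like part of $\sigma$}

By a \emph{component} of $x\in X$ we mean a connected component of $x$ with its root deleted. This is a graph whose vertices are real numbers, and two such graphs count as the same only if they are literally equal. Let $\mathcal L$ be the set of all graphs which occur as components. Let $R\subseteq X^2$ be the set of pairs which have a common component.

For $H\in\cG_{\{0,1\}}$, the components of $x_0$ and of $x_1$ are components of $H$ with both roots deleted. So $(x_0,x_1)\in R$ if and only if $x_0$ and $x_1$ share a time.

\begin{definition}\label{def:muL}
Let $L\in\mathcal L$. For a vertex $s$ of $L$, let $L^s\in X$ be $L$ with $s$ renamed as the root. Restrict $\kappa_{L^s}$ to the graphs $H$ for which $s$ is the smallest neighbour of $1$ in $L$, once $0$ has been renamed as $s$. Push this restriction forward to $X$ by $H\mapsto H[0\to s]$, with $1$ as the root. We define $\mu_L$ as the sum of these measures over all vertices $s$ of $L$. For $x\in X$, we put
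\[
\mu_x=\sum_{L\text{ a component of }x}\mu_L .
\]
\end{definition}

The renaming is possible almost everywhere by proposition \ref{prop:kappa}.3. Since $\mu_x$ is a sum indexed by $V(x)$, it is a Borel kernel. The point of the definition is that $\mu_L$ depends on $L$ alone.

By proposition \ref{prop:kappa}, $\mu_L$-almost every $y$ has $L$ as a component, and any fixed number outside $L$ is a time of $y$ only on a $\mu_L$-null set. Distinct components of $y$ are disjoint, so we get
\begin{equation}\label{eq:separate}
\mu_L\{y:L'\text{ is a component of }y\}=0\quad\text{for all }L\ne L'\text{ in }\mathcal L.
\end{equation}

\begin{proposition}\label{prop:pairs}
The image $\pi$ of $M_{\{0,1\}}$ on $\{(x_0,x_1)\in R\}$ under $(x_0,x_1)$ equals $\lambda(dx)\mu_x(dy)$.
\end{proposition}
\begin{proof}
Take a Borel $\Psi\ge0$ on $X^2$, and write $\iint\Psi\,d\mu_x\,d\lambda$ as an integral of a sum over $s\in V(x)$. We transform it in three steps.

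First, use \eqref{eq:mecke} to turn $s$ into a root $2$, calling the original root $0$. If $L$ is the component of $s$, then $L^s$ becomes $x_2$, so the inner integral is against $\kappa_{x_2}$.

Second, use proposition \ref{prop:kappa}.1 to replace this inner integral by a new root $1$ adjacent to $2$. This gives an integral against $ds$ and $M_{\{0,1,2\}}$, over graphs with $1\sim2$ and $H|\{0,2\}$ connected.

Third, use \eqref{eq:mecke} to turn $2$ back into a time. The result is $\int n(H)\Psi(x_0,x_1)\,dM_{\{0,1\}}$. Here $n(H)$ counts the times $s\in V(x_0)$ which are the smallest neighbour of $1$ in their component. This is the number of common components of $x_0$ and $x_1$.

Thus $\lambda(dx)\mu_x(dy)=n(x,y)\,\pi(dx,dy)$, with $n\ge1$ on $R$. By \eqref{eq:separate}, for every $x$, $\mu_x$-almost every $y$ has exactly one component in common with $x$. Hence $n=1$ holds $\pi$-almost everywhere.
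\end{proof}

The measure $\pi$ is symmetric. It is $\sigma$-finite, because $H\in\Omega_m$ whenever $B_m(x_0)$ and $B_m(x_1)$ share a time. As $\eta|_R\le\pi$, there is a symmetric Borel function $W_0:X^2\to[0,1]$, vanishing outside $R$, with
\begin{equation}\label{eq:W0}
\eta|_R=W_0\cdot\pi .
\end{equation}

Let $\tau_x$ be the restriction of $\sigma_x$ to $\{y:(x,y)\notin R\}$. We think of $W_0(x,\cdot)\mu_x$ as the dense part of $\sigma_x$, and of $\tau_x$ as its tree-like part. By proposition \ref{prop:pairs},
\begin{equation}\label{eq:split}
\eta(dx,dy)=\lambda(dx)\big(W_0(x,y)\mu_x(dy)+\tau_x(dy)\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:diffuse}
\tau_x\{y:s\in V(y)\}=0\quad\text{for all }x\in X\text{ and all }s>0 .
\end{equation}
For $s\in V(x)$, this holds because $\tau_x$-almost every $y$ shares no time with $x$. For other $s$, it is proposition \ref{prop:kappa}.3.

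\subsection{The graphoning $\G$}

The measures $\mu_L$ are separated from each other by \eqref{eq:separate}, but the measures $\tau_x$ may overlap in an uncontrolled way. We separate them by adding two coordinates and placing each $\tau_x$ on its own curve.

Fix a Borel injection $\iota:X\to[0,1]$. Put $Y=X\times[0,1]\times\mathbb R/\mathbb Z$ and $\widetilde\lambda=\lambda\otimes\Leb^2$. For $p=(x,a,b)$ and $p'=(x',a',b')$ in $Y$, write $p\approx p'$ if
\begin{equation}\label{eq:curve}
b+b'=aa'+\iota(x)a'^2+\iota(x')a^2\pmod 1 .
\end{equation}
This relation is symmetric. Let $\nu_p$ be the image of $\tau_x(dx')\,da'$ under the map sending $(x',a')$ to the unique $p'=(x',a',b')$ with $p\approx p'$.

By \eqref{eq:split}, the Borel set $N$ of those $x$ for which $W_0(x,\cdot)\mu_x+\tau_x$ has mass greater than $1$ is $\lambda$-null.

\begin{definition}
Define a measure on $Y$ and a function on $Y^2$ by
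\[
\mu=\sum_{L\in\mathcal L}\mu_L\otimes\Leb^2+\sum_{q\in Y}\nu_q,
\qquad
W(p,p')=\begin{cases}0&\text{if }x\in N\text{ or }x'\in N,\\ 1&\text{if }x,x'\notin N\text{ and }p\approx p',\\ W_0(x,x')&\text{otherwise.}\end{cases}
\]
\end{definition}

Both sums are uncountable. They still define a measure, and integration against $\mu$ is the sum of the integrals against the summands. Every summand vanishes on points, and hence so does $\mu$.

\begin{proposition}\label{prop:graphoning}
The quadruple $\G=(Y,\widetilde\lambda,\mu,W)$ is a graphoning. For $p=(x,a,b)$ with $x\notin N$, the measure $W(p,\cdot)\mu$ is the restriction to $\{x'\notin N\}$ of
\begin{equation}\label{eq:kernel}
\big(W_0(x,\cdot)\mu_x\big)\otimes\Leb^2+\nu_p .
\end{equation}
\end{proposition}
\begin{proof}
We go through the summands of $\mu$. The set $\{p':p\approx p'\}$ is null for each $\mu_L\otimes\Leb^2$. If $L$ is not a component of $x$, then $W_0(x,\cdot)$ vanishes $\mu_L$-almost everywhere, by \eqref{eq:separate} applied to the countably many components of $x$. So the first sum contributes the first term of \eqref{eq:kernel}.

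By \eqref{eq:diffuse}, $W_0(x,\cdot)$ vanishes $\nu_q$-almost everywhere for every $q$. Let $q=(z,c,e)\ne p$. If both $p\approx p'$ and $q\approx p'$, then
\[
b-e=(a-c)a'+(\iota(x)-\iota(z))a'^2+\iota(x')(a^2-c^2)\pmod 1 .
\]
For fixed $x'$, this has finitely many solutions $a'\in[0,1]$ when $(x,a)\ne(z,c)$, and none otherwise. So $\{p':p\approx p'\}$ is $\nu_q$-null, and the second sum contributes exactly $\nu_p$.

This proves \eqref{eq:kernel}, and with it conditions 1 and 2 of definition \ref{def:graphoning}. The marginals of $\eta$ are at most $\lambda$, so $N$ can be ignored in condition 3. By \eqref{eq:split}, the measure in that condition has the following description. Choose $(x,x')$ according to $\eta$, and choose $a,a'$ independently and uniformly. If $(x,x')\in R$, choose $b,b'$ independently and uniformly. Otherwise, choose $(b,b')$ uniformly among the solutions of \eqref{eq:curve}. This description is symmetric.
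\end{proof}

\subsection{Equality of the parameters $t$ and $t(\cdot,\G)$}

Fix a connected graph $F$ on a set $I$, and a spanning tree $S$ of $F$. We compute $t(F)$ and $t(F,\G)$ in turn.

\begin{proposition}\label{prop:count}
We have
\begin{equation}\label{eq:count}
t(F)=\int_{S\subseteq H}\ \prod_{ij\in E(F)\setminus E(S)}W_0(x_i,x_j)\,dM_I .
\end{equation}
\end{proposition}
\begin{proof}
By proposition \ref{prop:measures}, the formula holds with $\one[i\sim j]$ in place of each $W_0(x_i,x_j)$. We replace these factors one at a time.

Fix $ij\in E(F)\setminus E(S)$. The product of the other factors has the form $\Phi(H)=\one[S\subseteq H]\,g(H-ij)$, where $g$ is Borel with values in $[0,1]$, and $H-ij$ is $H$ with the edge $ij$ erased if present. This $\Phi$ is anchored with respect to the roots $\{i,j\}$ and $J=I\setminus\{i,j\}$. We claim two things about the function $E\Phi$ on $\cG_{\{i,j\}}$.

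First, $E\Phi$ agrees almost everywhere with a Borel function of $(x_i,x_j)$. If $g$ depends only on some $B_m$, then $A_T\Phi(H)$ depends only on $H-ij$. For $H\in\cG_{\{i,j\}}$, this graph is the union of $x_i$ and $x_j$. So the claim follows from lemma \ref{lem:sampling}. It extends to all $g$ by the monotone class theorem.

Second, $E\Phi=0$ almost everywhere on $\{(x_i,x_j)\notin R\}$. It suffices to check this for $g=1$. The path from $i$ to $j$ in $S$ has an interior vertex. So $A_T\Phi(H)\ne0$ forces $x_i$ and $x_j$ to share a time, and lemma \ref{lem:sampling} applies again.

Both $\one[i\sim j]$ and $W_0(x_i,x_j)$ vanish unless $H|\{i,j\}$ is connected. Hence \eqref{eq:E}, the two claims and \eqref{eq:W0} give
\[
\int\Phi\,\one[i\sim j]\,dM_I=\int_RE\Phi\,d\eta=\int E\Phi\cdot W_0\,d\pi=\int\Phi\,W_0(x_i,x_j)\,dM_I .\qedhere
\]
\end{proof}

\begin{proposition}
The density $t(F,\G)$ equals the right side of \eqref{eq:count}.
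\end{proposition}
\begin{proof}
Let $m_S$ be the tree measure of $\G$, with coordinates $p_i=(x_i,a_i,b_i)$. By \eqref{eq:split}, \eqref{eq:kernel} and corollary \ref{cor:tree}, its image under $(x_i)_{i\in I}$ is that of $M_I$ on $\{S\subseteq H\}$. Almost everywhere, no $x_i$ lies in $N$. So it suffices to show that $\{p_i\approx p_j\}$ is $m_S$-null when $i\ne j$ are not adjacent in $S$.

Condition on all the $x_k$, and build $m_S$ starting from $i$. The $a_k$ and $b_i$ are independent and uniform. Across an edge of $S$ whose pair lies in $R$, the next $b$-coordinate is a fresh uniform variable. Across any other edge, it is determined by \eqref{eq:curve}.

Let $i=i_0,i_1,\dots,i_l=j$ be the path in $S$, where $l\ge2$. If one of its edges has its pair in $R$, then $b_j$ is uniform given $b_i$ and all the $a_k$. Hence $p_i\approx p_j$ has probability zero.

Otherwise, fix $b_i$ and all $a_k$ except $a_{i_1}$. Modulo $1$, the coordinate $b_j$ is then a real polynomial in $a_{i_1}$ with linear coefficient $\pm(a_{i_2}-a_{i_0})$. This coefficient is almost surely nonzero. The relation $p_i\approx p_j$ prescribes the value of $b_j$ independently of $a_{i_1}$, so it holds for only finitely many $a_{i_1}$.
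\end{proof}

The last two propositions show that $t=t(\cdot,\G)$. With proposition \ref{prop:graphoning}, this completes the proof of theorem \ref{thm:main}.

\section{Inequalities between homomorphism densities}\label{sc:inequalities}

We now use theorem \ref{thm:main} to describe the linear inequalities valid in all graphonings. We then show that finite graphs satisfy strictly more inequalities.

\subsection{Sums of squares}

Normalisation and reflection positivity are preserved by convex combinations and pointwise limits, and they imply $0\le t\le1$. So theorem \ref{thm:main} has the following consequence.

\begin{corollary}
The density functions of graphonings form a compact convex set for the topology of pointwise convergence.
\end{corollary}

Consider the real vector space with the finite connected graphs as a basis. Let $\cK$ be the convex cone generated by two kinds of elements: the squares $q^2$ of definition \ref{def:RP}, with their labels forgotten, and the differences $K_1-S$ for trees $S$. The latter express the degree bound.

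\begin{theorem}\label{thm:psatz}
A linear combination $f$ of connected graphs satisfies $t(f,\G)\ge0$ for all graphonings $\G$ if and only if $f+\varepsilon K_1\in\cK$ for every $\varepsilon>0$.
\end{theorem}
\begin{proof}
Sufficiency is proposition \ref{prop:necessary}. For necessity, note that every connected $F$ lies in $\cK$, being its own square as an $F$-flag. If $S$ is a spanning tree of $F$, then $S-F$ is the sum of the $p_H=p_H^2$ over the graphs $H$ on $V(F)$ which contain $S$ but not $F$. So $K_1-F\in\cK$ as well.

It follows that $P(g)=\inf\{c:cK_1-g\in\cK\}$ is a sublinear functional. It is finite, since $P(g)\ge t(g,\G)$ for any graphoning $\G$. Suppose $f+\varepsilon K_1\notin\cK$. Then $P(-f)\ge\varepsilon$, so the Hahn--Banach theorem gives a linear functional $t\le P$ with $t(f)\le-\varepsilon$. This $t$ is nonnegative on $\cK$ and has $t(K_1)=1$. By theorem \ref{thm:main}, it is the density function of a graphoning.
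\end{proof}

\subsection{Example: a graphoning which is not a limit of finite graphs}

A random connected locally finite rooted graph is \emph{sofic} if its law is a local weak limit of uniformly rooted finite graphs. The sofic laws form a closed convex set.

Soficity is also preserved by \emph{local selection}. Give the vertices independent uniform labels, and select vertices by an isomorphism invariant rule of bounded radius. Condition on the root being selected, and take its component in the selected subgraph. To see that the result is sofic, apply the same rule to the approximating finite graphs.

We use the following theorem of \cite{BCLV,BCV}: \emph{there is a unimodular random rooted graph of bounded degree which is not sofic}. It is proved there for edge-labelled graphs, and the labels can be encoded by finite gadgets in the usual way.

\begin{theorem}\label{thm:example}
There are a graphoning $\G$ on a standard Borel space, with $\mu$ vanishing on points, and a linear combination $f$ of connected graphs, such that $t(f,\G)<0$ while $t(f,G,d)\ge0$ for every finite graph $G$ and every degree bound $d$ for $G$. In particular, $\G$ is not a limit of finite graphs, and $f+\varepsilon K_1\notin\cK$ for small $\varepsilon>0$.
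\end{theorem}
\begin{proof}
Start from a nonsofic unimodular graph of bounded degree. Finite unimodular graphs are sofic, so we may assume it is almost surely infinite. Attach a leaf to every vertex, and move the root to its leaf with probability $1/2$.

The resulting graph $(\Gamma,o)$ is unimodular, with degrees at most some $D$, and no two of its vertices have the same neighbourhood. It is not sofic, since selecting the vertices of degree at least $2$ recovers the original graph. Put
\[
t(F)=D^{1-|F|}\;\mathbb E\,\hom\big((F,r),(\Gamma,o)\big).
\]
By unimodularity, this does not depend on the vertex $r$ of $F$. It is normalised. It is also reflection positive: for $r\in V(K)$, the matrix $t(FF')$ is an average of sums of Gram matrices, one for each rooted homomorphism $K\to\Gamma$. Let $\G$ be the graphoning given by theorem \ref{thm:main}.2.

Suppose that $t(\cdot,G_n,d_n)\to t$ for some finite graphs $G_n$ with degree bounds $d_n$. Replacing each vertex by $k$ nonadjacent copies, and $d_n$ by $kd_n$, does not change the densities. So we may assume $d_n\to\infty$. We will show that $\Gamma$ is sofic.

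\emph{Step 1: sampling.} Fix $T>0$. Keep each vertex of $G_n$ independently with probability $T/d_n$. Let $\Delta_n$ be the component of a uniform root, conditioned on being kept. Its law is a mixture of uniformly rooted finite graphs.

Let $\Gamma_T$ be obtained from $\Gamma$ by replacing each vertex by an independent Poisson number of nonadjacent copies, with mean $\theta=T/D$. Add one extra copy of $o$ as the root, and take its component.

The expected number of root preserving injective homomorphisms from $F$ into $\Gamma_T$ is $T^{|F|-1}t(F)$. For $\Delta_n$, it is at most $T^{|F|-1}$ and converges to the same value. Indeed, $G_n$ receives only $O(|G_n|d_n^{|F|-2})$ noninjective homomorphisms from $F$. By inclusion--exclusion, the expected numbers of induced rooted copies of $F$ converge as well.

Let $\varphi$ be a bounded function of the ball of radius $r$. M\"obius inversion gives
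\[
\varphi(\Delta)=\sum_A\widehat\varphi\big(\Delta[A\cup\{o\}]\big),
\]
with $A$ running over finite sets of nonroot vertices. Here $|\widehat\varphi|\le2^{|A|}\|\varphi\|_\infty$, and $\widehat\varphi$ vanishes unless its argument is connected with all vertices within distance $r$ of $o$. For $\Delta=\Delta_n$ or $\Gamma_T$, the expected contribution of the sets of size $k$ is therefore at most $\|\varphi\|_\infty(2T)^ka_r(k+1)/k!$ in absolute value. This is summable by lemma \ref{lem:convergence}. Hence $\Delta_n\to\Gamma_T$ locally, and $\Gamma_T$ is sofic.

\emph{Step 2: removing the copies.} In $\Gamma_T$, select a nonisolated vertex if it has the smallest label among the vertices with the same neighbourhood. This local selection gives a sofic graph $\Gamma_T'$.

Fix $r$. Outside an event of probability $O(e^{-\theta})$, every vertex of $\Gamma$ at distance between $1$ and $r+3$ from $o$ has a copy. Vertices of $\Gamma$ have distinct neighbourhoods, so exactly one copy of each vertex in the ball of radius $r$ is then selected. If the root is selected, its ball of radius $r$ in the selected graph is that of $\Gamma$.

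The root has the smallest label among the copies of $o$ with probability $(1-e^{-\theta})/\theta$, independently of $(\Gamma,o)$. So the balls of radius $r$ in $\Gamma_T'$ and in $\Gamma$ have laws at distance $O(\theta e^{-\theta})$. Letting $T\to\infty$ shows that $\Gamma$ is sofic, a contradiction.

\emph{Step 3: separation.} We have shown that $t$ is outside the closure of the set of parameters $t(\cdot,G,d)$. This closure is convex: pass to a common degree bound by copying vertices, and then take disjoint unions. Separating $t$ from it gives a linear inequality in finitely many densities. Its constant term is a multiple of $t(K_1)$, so it is given by a linear combination $f$ as required. The last assertion follows from proposition \ref{prop:necessary}.
\end{proof}

\end{document}
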